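\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\allowdisplaybreaks

\title{Global boundedness, critical mass and attractors in two-dimensional fully parabolic chemotaxis--Navier--Stokes systems with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fully parabolic system
\[
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c)+g(n),\\
c_t+u\cdot\nabla c=\Delta c-\alpha c+\beta n,\\
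u_t+u\cdot\nabla u=\Delta u-\nabla P+n\nabla\phi+f,\qquad \nabla\cdot u=0,
\end{cases}
\]
in a smooth bounded planar domain, with a matrix $S$ that may be singular at $c=0$. If $S\to0$ as $c\to\infty$, at any rate, then all solutions are global, and for $g\equiv0$ they are bounded. This covers $S=\chi c^{-k}I$ for all $\chi,k>0$, and in particular the logarithmic Keller--Segel system for every $\chi$. If $S\to\ell I$ with $\ell>0$ and $g\equiv0$, boundedness holds below the sharp mass $4\pi/(\beta\ell)$. For $0<k\le1$ and arbitrarily weak logistic-type damping we obtain boundedness, persistence of mass, a uniform positive lower bound for $c$ and, for time-independent $f$, a global attractor.
\end{abstract}

\noindent{\small\textbf{\textit{Mathematics Subject Classification:}} 35B41, 35B45, 35B53, 35K55, 35Q92, 92C17}

\section{Introduction}

Many cells move towards higher concentrations of a chemical which they secrete themselves. The standard description of this behaviour is the system of Keller and Segel \cite{KS},
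\begin{equation}\label{KS}
\begin{cases}
n_t=\Delta n-\nabla\cdot(nS\nabla c)+g(n),\\
c_t=\Delta c-c+n,
\end{cases}
\end{equation}
for the cell density $n$ and the signal $c$, with sensitivity $S$ and source $g$. In a bounded planar domain, the case $S=1$, $g=0$ has a critical mass:
\begin{itemize}
\item solutions of mass less than $4\pi$ are global and bounded \cite{NSY};
\item in a simply connected domain, there are unbounded solutions of every mass in $(4\pi,\infty)\setminus4\pi\mathbb N$ \cite{HW}.
\end{itemize}
Damping can remove this threshold, even when it is slightly weaker than quadratic \cite{Xiang}.

A second mechanism against blow-up is the decay of $S$ at large signal levels, as in the logarithmic law $S=\chi/c$. When the signal equation is elliptic, Fujie and Senba \cite{FS1} proved that in the plane every positive $S(c)$ tending to zero prevents blow-up. Much less is known for the fully parabolic system. For $S=\chi/c$ and $g=0$, planar solutions are global and bounded if $\chi<1$ \cite{W11,Fujie}, and this range has been extended slightly beyond $1$ \cite{Lankeit}. Large $\chi$ can be treated for radial solutions if the signal relaxes fast enough \cite{FS2}. With a logistic source, boundedness is known when the growth rate is large compared with $\chi$ \cite{ZZ}. For the weakly singular sensitivity $\chi/c^k$, $0<k<1$, quadratic damping suffices \cite{Le}.

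We study these questions for cells suspended in a fluid, that is, for
\begin{equation}\label{sys}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c)+g(n),& x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c=\Delta c-\alpha c+\beta n,& x\in\Omega,\ t>0,\\
u_t+u\cdot\nabla u=\Delta u-\nabla P+n\nabla\phi+f,& x\in\Omega,\ t>0,\\
\nabla\cdot u=0,& x\in\Omega,\ t>0,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a bounded domain with smooth boundary and $\alpha,\beta>0$. For $S=\chi c^{-1}I$ and $g=0$, global classical solutions are known for $\chi<1$ \cite{BLM} and somewhat beyond \cite{Liu}. Our starting point is the work of Le and Cheskidov \cite{LC} on
\begin{equation}\label{proto}
S=\frac{\chi}{c^k}\,I,\qquad g(n)=rn-\frac{\mu n^2}{\log^\eta(n+e)},\qquad \chi,r,\mu>0.
\end{equation}
For $k,\eta\in(0,1)$ they prove boundedness, the existence of an absorbing set and persistence of mass. They leave open a uniform lower bound for $c$ and the existence of a global attractor. Two other recent advances are close to ours. Ahn and Hwang \cite{AH1,AH2} proved boundedness for matrix-valued $S$ tending to zero when $g=0$ and the signal equation is \emph{elliptic}. Du, Wang and Zhang \cite{DWZ} proved boundedness in the fully parabolic case with \emph{constant} sensitivity $S=I$, $\beta=1$, $g=0$ and mass below $4\pi$, improving on Winkler's condition of mass below $2\pi$ \cite{W20}.

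\textbf{Main results.} We show that the decay of $S$ alone prevents blow-up in the fully parabolic system. We impose
\begin{equation}\label{bc}
(\nabla n-nS\nabla c)\cdot\nu=0,\qquad \partial_\nu c=0,\qquad u=0\qquad\text{on }\partial\Omega.
\end{equation}
For scalar $S$ the first condition is $\partial_\nu n=0$. Let $\cP$ be the Helmholtz projection and $A=-\cP\Delta$ the Stokes operator, and fix $\gamma\in(\frac12,1)$. The initial data belong to the set $X$ of triples with
\begin{equation}\label{data}
0\le n_0\in C^0(\bar\Omega),\quad n_0\not\equiv0,\qquad c_0\in W^{1,\infty}(\Omega),\quad \min_{\bar\Omega}c_0>0,\qquad u_0\in D(A^\gamma).
\end{equation}
We write $X_R$ for the subset on which
\[
\|n_0\|_{L^\infty}+\|c_0\|_{W^{1,\infty}}+\|A^\gamma u_0\|_{L^2}+\|1/c_0\|_{L^\infty}+\|n_0\|_{L^1}^{-1}\le R .
\]
Throughout the paper we assume that
\begin{gather}
\phi\in W^{2,\infty}(\Omega),\qquad f\in C^1(\bar\Omega\times[0,\infty);\R^2)\text{ is bounded},\label{Hf}\\
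g\in C^1([0,\infty)),\quad g(0)=0,\quad g(s)\le rs\ \text{ for some }r\ge0\text{ and all }s\ge0,\label{Hg}\\
S\in C^2(\bar\Omega\times[0,\infty)\times(0,\infty);\R^{2\times2})\text{ is bounded on }\{c\ge\delta\}\text{ for each }\delta>0.\label{HS}
\end{gather}
With $|S|$ the operator norm, put $\ell:=\limsup_{c\to\infty}\sup_{x,n}|S(x,n,c)|$ and
\[
m_S:=\begin{cases}
\infty&\text{if }\ell=0,\\
4\pi/(\beta\ell)&\text{if }\ell>0\text{ and }S\to\ell I\text{ as }c\to\infty,\text{ uniformly in }(x,n),\\
2\pi/(\beta\ell)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm1}
Assume \eqref{data}--\eqref{HS} and one of the following conditions:
\[
\text{\rm(a)}\quad g\equiv0\ \text{ and }\ \int_\Omega n_0<m_S;\qquad\qquad\text{\rm(b)}\quad\ell=0.
\]
Then \eqref{sys}, \eqref{bc} has a global classical solution, unique in the class of Lemma \ref{local}, with $n,c>0$ for $t>0$. In case {\rm(a)},
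\begin{equation}\label{bounded}
\sup_{t>0}\Big\{\|n(t)\|_{L^\infty}+\|c(t)\|_{W^{1,\infty}}+\|1/c(t)\|_{L^\infty}+\|u(t)\|_{L^\infty}\Big\}<\infty .
\end{equation}
In case {\rm(b)}, \eqref{bounded} holds whenever $\int_\Omega n(t)$ stays between two positive constants.
\end{theorem}

\begin{remark}
For $S=\chi c^{-k}I$ and $g\equiv0$, all solutions are therefore global and bounded, whatever $\chi>0$ and $k>0$. To our knowledge this is new for $k=1$ and large $\chi$ even for \eqref{KS}, which is the case $\nabla\phi=f=u_0=0$. The theorem is the fully parabolic counterpart of \cite{FS1,AH2}, and it extends the threshold of \cite{DWZ} to all sensitivities converging to $\ell I$. By \cite{HW}, applied with $S\equiv\ell I$, the constant $4\pi$ cannot be increased.
\end{remark}

Our second result treats sources of logistic type, with no condition on their growth beyond a negative per capita rate at large densities.

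\begin{theorem}\label{thm2}
Assume \eqref{data}--\eqref{HS}, $\ell=0$ and
\begin{equation}\label{Hlog}
|S(x,n,c)|\le\frac{\chi}{c}\ \text{ for }c\le1,\qquad g'(0)>0,\qquad\limsup_{s\to\infty}\frac{g(s)}s<0,
\end{equation}
with some $\chi>0$. Then every solution satisfies \eqref{bounded} and $\inf_{t\ge0}\int_\Omega n(t)>0$. Moreover, given $\gamma'\in(\gamma,1)$, there are $C,\delta>0$ independent of the initial data such that
\begin{equation}\label{absorb}
\|n(t)\|_{C^{0,1/4}}+\|c(t)\|_{C^{1,1/4}}+\|A^{\gamma'}u(t)\|_{L^2}\le C,\qquad\int_\Omega n(t)\ge\delta,\qquad\min_{\bar\Omega}c(t)\ge\delta
\end{equation}
for all initial data in $X_R$ and all $t\ge T(R)$.
\end{theorem}

\begin{theorem}\label{thm3}
In the situation of Theorem \ref{thm2}, let $f$ be independent of $t$. Then there is a nonempty invariant set $\mathcal A\subset X$ which is compact in $C^0(\bar\Omega)\times W^{1,\infty}(\Omega)\times D(A^\gamma)$ and attracts every $X_R$ in this topology.
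\end{theorem}

\begin{remark}
Theorems \ref{thm2} and \ref{thm3} apply to \eqref{proto} for all $k\in(0,1]$ and all $\eta\in\R$. They also apply to $g(n)=rn-\mu n^{p}$ for every $p>1$. This answers the two questions of \cite{LC} mentioned above.
\end{remark}

\begin{remark}
For \eqref{proto} with $k>1$ we obtain global existence, but we obtain boundedness only for solutions whose mass stays away from zero. We do not treat the critical mass $m_S$ itself, and we do not claim that $2\pi$ is optimal for the remaining sensitivities.
\end{remark}

\textbf{Challenges and main ideas.} In \cite{LC} the damping provides a space-time bound for $n^2/\log^\eta(n+e)$. In \cite{AH1,AH2} the elliptic equation provides weighted $L^2$ bounds for $\nabla c$ at each fixed time. Neither is available here. We use only the mass bound, and we argue by rescaling, with the point selection of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. The fluid and the growth term disappear in the limit, and any damping has a favourable sign. What remains is an ancient subsolution of $n_t=\Delta n-\nabla\cdot(nb)$ in the plane, of finite mass.

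We first rescale where the signal is large. The limit drift then vanishes or is subcritical, so the limit is trivial. This gives a scale-invariant bound for $n$ in that region, and from it an upper bound for $c$. When $S\to\ell I$ with $\ell>0$, this step needs a Liouville theorem for the Keller--Segel system with mass below $8\pi$. Its proof uses a modified free energy in the spirit of \cite{NO} and the sharp inequality of \cite{DD}. That inequality was applied to Keller--Segel systems in \cite{BCC}, and it is used in \cite{DWZ} to control $n$ by the dissipation, as we do.

Once $c$ is bounded we rescale again. The limit drift is now large and has no structure, but it satisfies a scale-invariant $L^2$ bound in space-time. The main new step, Lemma \ref{growth}, shows that such a drift cannot sustain an ancient subsolution. We combine two logarithmic estimates in the tradition of Nash \cite{Nash}. One shows that forward solutions are spread out at some time; it relies on the Moser--Trudinger inequality, as in \cite{W20,AH1}. The other shows that solutions of the dual equation are close to their supremum only on a small set. Together they force the supremum of dual solutions to decay.

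\textbf{Plan of the paper.} Section \ref{S2} contains the local theory and functional inequalities. Section \ref{S3} estimates $u$ and $c$ in terms of the mass. The Liouville theorems are proved in Section \ref{S4} and are turned into an $L^\infty$ bound in Section \ref{S5}. The main results follow in Section \ref{S6}.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_p$ for $L^p$ norms in space. Constants may always depend on $\Omega,\alpha,\beta,\gamma,\phi,f,g,S$. The kernel $G$ of the Neumann heat semigroup $e^{t\Delta}$ is symmetric, nonnegative, has unit integral and satisfies \cite{EI}
\begin{equation}\label{kernel}
|\nabla_x^i\partial_t^jG(x,y,t)|\le Ct^{-1-\frac i2-j}e^{-\frac{|x-y|^2}{Ct}}\qquad(0<t\le3,\ i+2j\le2).
\end{equation}
In particular $\|e^{t\Delta}h\|_{W^{1,q}}\le Ct^{-\frac12-\frac1p+\frac1q}\|h\|_p$ for $1\le p\le q\le\infty$ and $t\le 3$. We begin with local solvability, and abbreviate
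\[
\cN(t):=\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}}+\|A^\gamma u(t)\|_2 .
\]

\begin{lemma}\label{local}
For initial data in $X_R$ there are $\Tm\in(0,\infty]$ and a classical solution of \eqref{sys}, \eqref{bc} with
\[
n,c,u\in C^0(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm)),\qquad P\in C^{1,0}(\bar\Omega\times(0,\Tm)),
\]
and with $\cN$ locally bounded on $[0,\Tm)$. The triple $(n,c,u)$ is unique in this class, and $n>0$, $c\ge e^{-\alpha t}\min c_0$ for $t>0$. If $\Tm<\infty$, then $\cN$ is unbounded. There is $\tau(R)\in(0,1]$ with $5\tau(R)<\Tm$ such that on $[0,5\tau(R)]$ we have $\cN\le C(R)$ and the solution depends Lipschitz continuously on data in $X_R$.
\end{lemma}

\begin{proof}
This is the usual contraction argument in $C^0(\bar\Omega)\times W^{1,\infty}(\Omega)\times D(A^\gamma)$; see \cite[Lemma 2.1]{W12} and \cite[Lemma 2.1]{LC}. To include the boundary condition \eqref{bc}, one sets $b=u+S\nabla c$ and writes the first equation as
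\begin{equation}\label{mild}
n(x,t)=e^{t\Delta}n_0(x)+\int_0^t\!\!\int_\Omega\big[\nabla_yG(x,y,t-s)\cdot nb+G(x,y,t-s)g(n)\big]\,dy\,ds .
\end{equation}
By \eqref{kernel}, the existence time and the Lipschitz constant depend only on upper bounds for $\cN(0)$ and $1/c_0$. For $t>0$ the functions $n$, $u$ and $\nabla c$ are H\"older continuous. Schauder theory, applied first to the conormal problem in divergence form \cite[Chapter VI]{Lieb} and then in nondivergence form \cite[Chapter IV]{LSU}, gives the stated regularity of $n$. The lower bounds follow from the maximum principle.
\end{proof}

We use two sharp inequalities in the plane. The first is due to Del Pino and Dolbeault \cite{DD}:
\begin{equation}\label{GN}
\pi\int_{\R^2}q^6\le\int_{\R^2}q^4\int_{\R^2}|\nabla q|^2\qquad(q\in H^1(\R^2)).
\end{equation}
The second is Moser's \cite{Moser}: if $0\le\psi\in H^1(\R^2)$ and $0<|\{\psi>0\}|<\infty$, then $\int_{\{\psi>0\}}\exp(4\pi\psi^2/\|\nabla\psi\|_2^2)\le C_0|\{\psi>0\}|$. The next lemma records two consequences for $\cE(p):=\int_{\R^2}p\log(1+p)$.

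\begin{lemma}\label{MT}
Let $M>0$ and $0\le p,v\in H^1(\R^2)$ with $\int p\le M$ and $\int v\le M$. Then
\begin{align}
\cE(p)&\le\frac M{4\pi}\|\nabla\log(1+p)\|_2^2+C(M),\label{MT1}\\
\int pv&\le\frac M{8\pi}\cE(p)+\frac12\|\nabla v\|_2^2+C(M).\label{MT2}
\end{align}
\end{lemma}

\begin{proof}
Let $0\le\psi\in H^1$ with $|\{\psi>0\}|\le M$, and put $a=\|\nabla\psi\|_2^2/(16\pi)$. Since $\psi-a\le4\pi\psi^2/\|\nabla\psi\|_2^2$ and $p(\psi-a)\le p\log(1+p)+e^{\psi-a}$, integration over $\{\psi>0\}$ gives
\[
\int p\psi\le\cE(p)+\frac M{16\pi}\|\nabla\psi\|_2^2+C_0M .
\]
Now take $\psi=2(\log(1+p)-1)_+$ and $\psi=\frac{8\pi}M(v-1)_+$.
\end{proof}

\section{A Priori Estimates}\label{S3}

Put $m(t)=\int_\Omega n(t)$ and $y(t)=\int_\Omega c(t)$. Integrating the first two equations gives
\begin{equation}\label{mass}
m'=\int_\Omega g(n)\le rm,\qquad y'=-\alpha y+\beta m .
\end{equation}
We first show that a bound for the mass is enough to control the fluid.

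\begin{lemma}\label{fluid}
Let $\tau\in(0,1]$ and $0\le t_0<T\le\Tm$. Suppose that $m(t)\le m$ on $[t_0,T)$ and $\|u(t_0)\|_2\le L$. Then
\[
\|u(t)\|_4\le C(m,L,\tau)\qquad\text{for }t_0+\tau\le t<T.
\]
Moreover, there is $T_0(m,L)$ such that $\|u(t)\|_4\le C(m)$ for $t_0+T_0\le t<T$.
\end{lemma}

\begin{proof}
The $L^p$ theory of the Stokes operator \cite{Giga} gives $\|e^{-tA}h\|_\infty\le Ct^{-9/20}\|h\|_{5/2}$ and $\|e^{-tA}h\|_{W^{1,5/3}}\le Ct^{-1/2}\|h\|_{5/3}$ for solenoidal $h$. Combining the dual of the first estimate with the second, we get $\|e^{-tA}\cP F\|_{W^{1,5/3}}\le Ct^{-19/20}\|F\|_1$. For $\Lambda\ge1$ let
\[
v(t)=\int_{t_0}^te^{-\Lambda(t-s)}e^{-(t-s)A}\cP(n\nabla\phi+f)(s)\,ds .
\]
Then $\|v\|_{10}+\|\nabla v\|_{5/3}\le C(1+m)\Lambda^{-1/20}$. The function $w=u-v$ solves
\[
w_t+Aw=\Lambda v-\cP(u\cdot\nabla u),\qquad w(t_0)=u(t_0).
\]
We test with $w$ and use $\|w\|_4\le C\|\nabla w\|_2$. If $\Lambda=\Lambda(m)$ is large, then
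\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\Lambda\int_\Omega v\cdot w+\int_\Omega(u\cdot\nabla w)\cdot v\le\frac12\|\nabla w\|_2^2+C(m).
\]
With $\lambda>0$ the first eigenvalue of $A$, it follows that
\begin{equation}\label{wint}
\int_{t-\tau}^t\|\nabla w\|_2^2\le e^{-\lambda(t-\tau-t_0)}L^2+C(m).
\end{equation}
Next let $Y=\|A^{1/4}w\|_2^2$. Since $D(A^{1/4})\hookrightarrow L^4$, we have
\[
\|u\cdot\nabla u\|_{4/3}\le\|u\|_4\|\nabla w\|_2+C\|u\|_{10}\|\nabla v\|_{5/3}\le C(m)(1+\sqrt Y)(1+\|\nabla w\|_2)
\]
and $\|A^{1/2}w\|_4\le C\|A^{3/4}w\|_2$. Testing with $A^{1/2}w$ therefore gives
\[
Y'\le C(m)(1+Y)(1+\|\nabla w\|_2^2).
\]
As $Y\le C\|\nabla w\|_2^2$, there is a time in $(t-\tau,t)$ at which $Y$ is at most $C/\tau$ times the right side of \eqref{wint}. Gronwall's lemma, started at this time, proves both claims.
\end{proof}

The following lower bound does not depend on the velocity. The same mechanism is used for an elliptic signal in \cite[Lemma 2.2]{AH2}.

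\begin{lemma}\label{lower}
There are $t_*,\kappa>0$, depending only on $\Omega$ and $\alpha$, such that
\[
c(x,t)\ge\kappa\,y(t-t_*)\qquad\text{for all }x\in\bar\Omega\text{ and }t\in(t_*,\Tm).
\]
\end{lemma}

\begin{proof}
The Neumann problem for $h_t+u\cdot\nabla h=\Delta h$ preserves the mean $\bar h$, is contractive in $L^1$, and satisfies $\frac d{dt}\|h\|_2^2=-2\|\nabla h\|_2^2$. For functions of mean zero we have Nash's inequality $\|h\|_2^2\le C\|\nabla h\|_2\|h\|_1$. On such functions the solution operator over a time $s$ thus maps $L^1$ to $L^2$ with norm at most $Cs^{-1/2}$. The adjoint problem has the same form, so the same bound holds from $L^2$ to $L^\infty$.

If $h(t-t_*)=c(t-t_*)$, we conclude that $\|h(t)-\bar h\|_\infty\le Ct_*^{-1}\bar h$ with $C=C(\Omega)$. Take $t_*=2C$ and note that $c(t)\ge e^{-\alpha t_*}h(t)$ by comparison.
\end{proof}

Finally, $c$ differs from a heat potential of $n$ by a function which is negligible at small scales.

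\begin{lemma}\label{split}
Let $\tau\in(0,1]$. Suppose that $m(t)+y(t)+\|u(t)\|_4\le L$ on $[t_0,t_0+3\tau]\subset(0,\Tm)$, and let $V(t)=\int_{t_0}^te^{(t-s)\Delta}n(s)\,ds$. Then
\[
\|c(t)-\beta V(t)\|_{W^{1,3}}\le C(L,\tau)\qquad\text{for }t\in[t_0+\tau,t_0+3\tau].
\]
The proof uses only the second equation of \eqref{sys}.
\end{lemma}

\begin{proof}
Shift $t_0$ to $0$ and put $N=\|c\|_{W^{1,9/5}}$. Then $\|\alpha c+u\cdot\nabla c\|_{36/29}\le CN$, and
\[
c(t)-\beta V(t)=e^{t\Delta}c(0)-\int_0^te^{(t-s)\Delta}(\alpha c+u\cdot\nabla c)\,ds .
\]
Since $\|e^{t\Delta}h\|_{W^{1,9/5}}\le Ct^{-17/18}\|h\|_1$, we obtain
\[
N(t)\le Ct^{-17/18}+C\int_0^t(t-s)^{-3/4}N(s)\,ds.
\]
The singular Gronwall lemma \cite[Section 7.1]{Henry} gives $N(t)\le Ct^{-17/18}$. Hence
\[
\|c(t)-\beta V(t)\|_{W^{1,3}}\le Ct^{-7/6}+C\int_0^t(t-s)^{-35/36}s^{-17/18}\,ds\le C(L,\tau).\qedhere
\]
\end{proof}

\section{Liouville theorems in the plane}\label{S4}

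In this section spatial integrals are over $\R^2$, and $e^{s\Delta}$ is the heat semigroup of $\R^2$. An \emph{ancient subsolution of mass at most $M$} is a pair $(n,b)$ of bounded measurable functions on $\R^2\times(-\infty,0)$, with $n\ge0$ and $b$ vector-valued, such that $\nabla n\in L^2_{\rm loc}$, $\int n(t)\le M$ for a.e.\ $t$, and
\begin{equation}\label{anc}
\Gamma:=\Delta n-\nabla\cdot(nb)-n_t\ge0\qquad\text{in the sense of distributions.}
\end{equation}
Its \emph{potential} $W$, which may be infinite, and its \emph{field} $E$, which is bounded, are
\[
W(t)=\int_0^\infty e^{s\Delta}n(t-s)\,ds,\qquad E(t)=\int_0^\infty\nabla e^{s\Delta}n(t-s)\,ds .
\]

The testing procedures below are justified by mollifying \eqref{anc} in $(x,t)$ and cutting off in $x$. The resulting inequalities hold between \emph{regular times}, by which we mean Lebesgue points of $t\mapsto n(t)\in L^1(\R^2)$. Testing with $n$ shows that $\nabla n$ is square integrable on finite time strips. Testing with $1$ shows that the measure $\Gamma$ satisfies
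\begin{equation}\label{loss}
\Gamma(\R^2\times(s,t))=\int n(s)-\int n(t)\qquad\text{for regular }s<t .
\end{equation}

For $t_1<0$ and $T>0$ put
\[
n_T(x,t)=Tn(\sqrt Tx,t_1+Tt),\qquad b_T(x,t)=\sqrt T\,b(\sqrt Tx,t_1+Tt).
\]
This is again an ancient subsolution of mass at most $M$. Its potential is $W(\sqrt Tx,t_1+Tt)$, and its field $E_T$ is obtained from $E$ as $b_T$ is from $b$. We compare $E_T$ with the gradient of
\[
v(t)=\int_0^\infty e^{-s}e^{s\Delta}n_T(t-s)\,ds .
\]

\begin{lemma}\label{vlem}
The function $v\ge0$ solves $v_t=\Delta v-v+n_T$, and $v_t,D^2v$ are square integrable on finite time strips. For $t\le0$, with $C$ depending only on $M$,
\begin{gather}
\|v(t)\|_1\le M,\qquad\|v(t)\|_2+\|v(t)\|_3+\|E_T(t)-\nabla v(t)\|_\infty\le C,\label{v1}\\
\int_{t-1}^t\|v\|_{H^1}^2\le C+\int_{t-1}^t\!\int n_Tv .\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion is maximal $L^2$ regularity. For \eqref{v1} we use $\|e^{s\Delta}h\|_p\le Cs^{-1+1/p}\|h\|_1$ and
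\[
\|E_T-\nabla v\|_\infty\le CM\int_0^\infty(1-e^{-s})s^{-3/2}\,ds.
\]
Testing the equation with $v$ gives \eqref{v2}.
\end{proof}

The next lemma is the core of the paper. It requires neither smallness nor structure of the drift.

\begin{lemma}\label{growth}
Let $(n,b)$ be an ancient subsolution of mass at most $M$. Suppose that for some $\Lambda\ge1$,
\begin{equation}\label{typeI}
\int_{-1}^0\!\int(|b_T|-\Lambda)_+^2\le\Lambda^2\qquad\text{for all }t_1<0\text{ and }T>0 .
\end{equation}
Then $n\equiv0$.
\end{lemma}

\begin{proof}
Since $b$ is bounded, the forward equation $p_t=\Delta p-\nabla\cdot(pb)$ and its dual $\psi_t+\Delta\psi+b\cdot\nabla\psi=0$ are uniquely solvable in the energy class \cite[Chapter III]{LSU}. Both preserve nonnegativity. The first preserves mass, the second obeys the maximum principle, and $\int p\psi$ is constant in time.

\emph{Step 1.} Let $\Theta(s)=-\log(1-s)-s$. We claim that there is $\delta=\delta(\Lambda)\in(0,\frac12)$ with the following property. If $\psi$ solves the dual equation with drift $b_T$ on $[-1,0]$, then
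\begin{equation}\label{drop}
\psi(0)\ge0,\quad\sup\psi(0)<1,\quad\int\Theta(\psi(0))\le1\qquad\Longrightarrow\qquad\psi(-1)\le1-\delta .
\end{equation}
Put $a=(|b_T|-\Lambda)_+$, so that $|b_T|^2\le2a^2+2\Lambda^2$. We have $\Theta'(s)^2/\Theta''(s)=s^2\le2\Theta(s)$. By Young's inequality,
\[
-\frac d{dt}\int\Theta(\psi)=\int\Big(\Theta'(\psi)\,b_T\cdot\nabla\psi-\Theta''(\psi)|\nabla\psi|^2\Big)\le\frac14\int\psi^2|b_T|^2\le\int a^2+\Lambda^2\int\Theta(\psi).
\]
Therefore
\begin{equation}\label{Theta}
\int\Theta(\psi(t))\le C_1:=e^{\Lambda^2}(1+\Lambda^2)\qquad\text{for all }t\in[-1,0].
\end{equation}
Now let $p$ solve the forward equation with drift $b_T$, where $p(-1)$ is any probability density in $C_c^\infty$. With $w=\log(1+p)$, testing with $p/(1+p)$ gives
\begin{equation}\label{logtest}
\frac d{dt}\int(p-w)+\frac12\int|\nabla w|^2\le\frac12\int\Big(\frac p{1+p}\Big)^2|b_T|^2\le\int a^2+\Lambda^2 .
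\end{equation}
Since $0\le\int(p-w)\le1$, there is $t\in(-1,0)$ with $\|\nabla w(t)\|_2^2\le2+4\Lambda^2$. At this time $\cE(p(t))\le C_2(\Lambda)$ by \eqref{MT1}.

Let $\Sigma=\{\psi(t)>1-2\delta\}$. By \eqref{Theta}, for every $N>0$,
\[
\int_\Sigma p(t)\le N|\Sigma|+\frac{\cE(p(t))}{\log(1+N)}\le\frac{NC_1}{\Theta(1-2\delta)}+\frac{C_2}{\log(1+N)} .
\]
We choose first $N$ and then $\delta$, depending only on $\Lambda$, so that this is at most $\frac12$. Then
\[
\int p(-1)\psi(-1)=\int p(t)\psi(t)\le\frac12+\frac12(1-2\delta)=1-\delta .
\]
As $p(-1)$ was arbitrary, \eqref{drop} follows.

\emph{Step 2.} Let $t_0$ be a regular time and $0\le\varphi_0\in C_c^\infty(\R^2)$. Let $\varphi$ solve the dual equation with drift $b$ for $t<t_0$, with $\varphi(t_0)=\varphi_0$. As $t\to-\infty$, $\|\varphi(t)\|_\infty$ decreases to a limit $\kappa_0$.

Suppose that $\kappa_0>0$. Put $\kappa_1=\kappa_0/(1-\delta/2)$ and choose $t_1<t_0$ with $\|\varphi(t_1)\|_\infty<\kappa_1$. Since $\varphi(t_1)\in L^2$, the integral $\int\Theta(\varphi(t_1)/\kappa_1)$ is finite. For $T$ larger than this integral, \eqref{drop} applies to $\psi(x,t)=\kappa_1^{-1}\varphi(\sqrt Tx,t_1+Tt)$. It gives $\kappa_0\le(1-\delta)\kappa_1<\kappa_0$, which is absurd.

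Hence $\kappa_0=0$. Testing \eqref{anc} with $\varphi$, we find for regular $t\to-\infty$ that
\[
\int n(t_0)\varphi_0\le\int n(t)\varphi(t)\le M\|\varphi(t)\|_\infty\to0 .\qedhere
\]
\end{proof}

We verify \eqref{typeI} in two situations.

\begin{lemma}\label{LiouA}
Let $(n,b)$ be an ancient subsolution of mass at most $M$ with $|b|\le\sigma|E|$. If {\rm(i)} $W$ is bounded, or {\rm(ii)} $\sigma M<4\pi$, then $n\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{v1}, $|b_T|\le\sigma|\nabla v|+C\sigma$. In view of Lemma \ref{growth}, it suffices to bound the finite quantity $J=\int_{-1}^0\|\nabla v\|_2^2$ independently of $t_1$ and $T$.

In case (i) we have $v\le\sup W$, so \eqref{v2} gives $J\le C+M\sup W$.

In case (ii), the first inequality in \eqref{logtest} also holds for the subsolution $n_T$. For every $\varepsilon>0$ it gives
\[
\int_{-1}^0\|\nabla\log(1+n_T)\|_2^2\le(\sigma^2+\varepsilon)J+C_\varepsilon .
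\]
By \eqref{v2}, \eqref{MT2} and \eqref{MT1},
\[
J\le\frac M{4\pi}\int_{-1}^0\cE(n_T)+C\le\Big(\frac M{4\pi}\Big)^2(\sigma^2+\varepsilon)J+C_\varepsilon .
\]
For small $\varepsilon$ the coefficient of $J$ on the right is less than $1$.
\end{proof}

If the drift is a constant multiple of the field, the mass condition can be relaxed to the optimal one.

\begin{lemma}\label{LiouB}
Let $(n,b)$ be an ancient subsolution of mass at most $M$ with $b=\sigma E$, where $0<\sigma M<8\pi$. Then $n\equiv0$.
\end{lemma}

\begin{proof}
Replacing $n$ by $\sigma n$, we may assume that $\sigma=1$. By \eqref{loss}, $\int n(t)$ increases to a limit $M_-$ as $t\to-\infty$ through regular times. Fix a regular time $t_1$ and put $\varepsilon_1=M_--\int n(t_1)$. Let $T\ge3$ and write $p=n_T$. Constants may depend on $M$ and $\sup n$, but not on $t_1$ or $T$. Since $e^{s\Delta}p\le\min\{T\sup n,M/(4\pi s)\}$, we have
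\begin{equation}\label{vlog}
0\le v\le C\log T,\qquad\cE(p)\le C\log T .
\end{equation}
Set $\xi=\nabla\log(1+p)-\nabla v$ and
\[
F=\int\big[(1+p)\log(1+p)-p\big]-\int pv+\frac12\|v\|_{H^1}^2,\qquad D=\int(1+p)|\xi|^2+\int v_t^2 .
\]
By \eqref{MT2},
\begin{equation}\label{Fbounds}
\Big(1-\frac M{8\pi}\Big)\cE(p)-C\le F\le\cE(p)+\frac12\|v\|_{H^1}^2 .
\end{equation}

\emph{Step 1. For a.e.\ $t<0$,}
\begin{equation}\label{FD}
\cE(p)+\|v\|_{H^1}^2\le C(1+D)^{2/3}.
\end{equation}
Let $q=(1+p)^{1/4}-1$, so that $q^4\le p$. We multiply $\xi$ by $\nabla\sqrt{1+p}=2(1+p)^{1/4}\nabla q$, integrate by parts, and use $-\Delta v=p-v-v_t$ and $\sqrt{1+p}-1\le\sqrt p$. This gives
\begin{align*}
8\|\nabla q\|_2^2&=\int\xi\cdot\nabla\sqrt{1+p}+\int\big(\sqrt{1+p}-1\big)(p-v-v_t)\\
&\le2\sqrt D\,\|\nabla q\|_2+\int p^{3/2}+\sqrt{MD}.
\end{align*}
For every $\varepsilon>0$ we have $p^{3/2}\le(1+\varepsilon)q^6+C_\varepsilon p$. Hence, by \eqref{GN},
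\[
\int p^{3/2}\le(1+\varepsilon)\frac M\pi\|\nabla q\|_2^2+C_\varepsilon M.
\]
Choosing $\varepsilon$ with $(1+\varepsilon)M<8\pi$, we conclude that $\|\nabla q\|_2^2+\int p^{3/2}\le C(1+D)$. Now \eqref{FD} follows from \eqref{v1} and the inequalities
\[
\cE(p)\le3\int p^{4/3}\le3M^{1/3}\|p\|_{3/2},\qquad\|v\|_{H^1}^2=\int(p-v_t)v\le\|p\|_{3/2}\|v\|_3+\|v_t\|_2\|v\|_2 .
\]

\emph{Step 2. For regular times $-2<s<t\le0$ of $p$,}
\begin{equation}\label{energy}
F(t)+\frac14\int_s^tD\le F(s)+C+C\varepsilon_1\log T .
\end{equation}
We test the rescaled form of \eqref{anc} with $\log(1+p)$ and with $v$, and the equation for $v$ with $v_t$. The measure $\Gamma$ has a favourable sign in the first test. In the second, its contribution is at most $\varepsilon_1\sup v$, by \eqref{loss}. Thus
\[
F(t)-F(s)\le-\int_s^t\!\int(\nabla p-pE_T)\cdot\xi-\int_s^t\!\int v_t^2+\varepsilon_1\sup v .
\]
Here $\nabla p-pE_T=(1+p)\xi+\nabla v-p(E_T-\nabla v)$. By \eqref{v1} and Young's inequality,
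\[
-(\nabla p-pE_T)\cdot\xi\le-\frac12(1+p)|\xi|^2+|\nabla v|^2+Cp .
\]
Since $\|\nabla v\|_2^2\le\frac14D+C$ by \eqref{FD}, we obtain \eqref{energy} from \eqref{vlog}.

\emph{Step 3.} By \eqref{v2}, \eqref{vlog} and \eqref{Fbounds}, there is a regular $s_0\in(-2,-1)$ with $F(s_0)\le C\log T$. As $F\ge-C$, \eqref{energy} gives $\int_{-1}^0D\le C\log T$. By \eqref{FD} there is then a regular $s_1\in(-1,0)$ with $F(s_1)\le C(\log T)^{2/3}$. We apply \eqref{energy} on $(s_1,0)$ and use \eqref{Fbounds}:
\[
\Big(1-\frac M{8\pi}\Big)\int n(t_1)\log\big(1+Tn(t_1)\big)\le C(\log T)^{2/3}+C\varepsilon_1\log T .
\]
Dividing by $\log T$ and letting $T\to\infty$, we get $\int n(t_1)\le C\varepsilon_1$ from Fatou's lemma. Finally $t_1\to-\infty$ gives $M_-=0$.
\end{proof}

\section{\texorpdfstring{Boundedness of $n$ in $L^\infty$}{Boundedness of n}}\label{S5}

We return to $\Omega$. Fix $\tau\in(0,1]$, $m>0$, $H,\sigma\ge0$ and a nonincreasing function $\omega:[0,\infty)\to[0,\infty)$ with limit $\omega_\infty$ at infinity. A function $0\le n\in C^{2,1}(\bar\Omega\times[0,3\tau])$ is called \emph{admissible} if there is a vector field $b\in C^{1,0}(\bar\Omega\times[0,3\tau])$ such that
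\begin{equation}\label{adm1}
n_t\le\Delta n-\nabla\cdot(nb)+rn,\qquad(\nabla n-nb)\cdot\nu|_{\partial\Omega}=0,\qquad\int_\Omega n(t)\le m,
\end{equation}
and such that, with $V(t)=\int_0^te^{(t-s)\Delta}n(s)\,ds$ and some function $h$,
\begin{equation}\label{adm2}
|b-\sigma\nabla V|\le\omega(V)|\nabla V|+h,\qquad\|h(t)\|_3\le H\qquad\text{for }t\in[\tau,3\tau].
\end{equation}
The aim of this section is the following estimate.

\begin{proposition}\label{key}
Assume that
\begin{equation}\label{alt}
\text{either}\quad\omega_\infty=0\ \text{ and }\ \sigma m<4\pi,\qquad\text{or}\quad\sigma=0\ \text{ and }\ \omega_\infty m<2\pi .
\end{equation}
Then there is $C=C(\Omega,r,\tau,m,H,\sigma,\omega)$ such that $\|n(3\tau)\|_\infty\le C$ for every admissible $n$.
\end{proposition}

For $z=(x,t)$ let $Q_\rho(z)=(\bar\Omega\cap\bar B_\rho(x))\times[t-\rho^2,t]$. We set $n=V=0$ for $t<0$. The first lemma shows how the mass controls the nonlocal part of $V$.

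\begin{lemma}\label{pot}
There is $C=C(\Omega)$ such that for admissible $n$, $z=(x,t)\in\bar\Omega\times(0,3\tau]$ and $\rho>0$,
\begin{equation}\label{morrey}
\int_{\Omega\cap B_\rho(x)}|\nabla V(t)|\le Cm\rho .
\end{equation}
If $\rho\le1$ and $n\le N\rho^{-2}$ in $Q_\rho(z)$, then
\begin{equation}\label{potloc}
\rho|\nabla V(z)|\le C(N+m),\qquad V(z)\le\inf_{Q_{4\rho}(z)}V+C(N+m).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kernel}, the left side of \eqref{morrey} is at most $Cm\int_0^\infty\min\{s^{-1/2},\rho^2s^{-3/2}\}\,ds$.

Next write $V(z)=\iint G(x,y,s)n(y,t-s)\,dy\,ds$. The points $(y,t-s)\in Q_\rho(z)$ contribute at most $N$ to $V(z)$ and at most $CN/\rho$ to $|\nabla V(z)|$. At all other points $G\le C\rho^{-2}$ and $|\nabla_xG|\le C\min\{\rho^{-3},s^{-3/2}\}$. This proves the gradient bound.

Let $V_0\le V$ be the heat potential of $n\mathbf 1_{\{t'<t-32\rho^2\}}$. The same splitting gives $V(z)-V_0(z)\le C(N+m)$. On $\bar\Omega\times[t-16\rho^2,t]$ we have $|\nabla V_0|\le Cm/\rho$ and $|\partial_tV_0|\le Cm/\rho^2$, by \eqref{kernel}. So the oscillation of $V_0$ on $Q_{4\rho}(z)$ is at most $Cm$, and the second bound follows.
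\end{proof}

A failure of scale-invariant bounds produces an ancient subsolution.

\begin{lemma}\label{blow}
Let $n_j$ be admissible, with drifts $b_j$ and potentials $V_j$. Let $Q^j=Q_{\rho_j}(\bar z_j)\subset\bar\Omega\times[\tau,3\tau]$, and suppose that $\rho_j^2n_j(\bar z_j)\to\infty$. Put $\omega_*=\limsup_j\omega(\inf_{Q^j}V_j)$. Then there is an ancient subsolution $(n,b)$ of mass at most $2m$ with
\[
n\not\equiv0,\qquad|b-\sigma E|\le\omega_*|E| .
\]
If $V_j\le K$ in $Q^j$ for all $j$, then also $W\le K$.
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Write $\bar z_j=(\bar x_j,\bar t_j)$ and $d_j(x,t)=\rho_j-\max\{|x-\bar x_j|,(\bar t_j-t)^{1/2}\}$. Let $z_j=(x_j,t_j)$ maximize $d_j^2n_j$ over $Q^j$, and put
\[
\lambda_j=n_j(z_j)^{-1/2},\qquad L_j=\frac{d_j(z_j)}{2\lambda_j}.
\]
Then $L_j\to\infty$ and $\lambda_j\to0$. On $Q_{L_j\lambda_j}(z_j)$ we have $d_j\ge d_j(z_j)/2$. This cylinder therefore lies in $Q^j$, and $n_j\le4\lambda_j^{-2}$ on it.

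On $\Omega_j=(\Omega-x_j)/\lambda_j$ define
\[
(\tilde n_j,\tilde b_j,\tilde h_j,\tilde V_j)(x,t)=(\lambda_j^2n_j,\lambda_jb_j,\lambda_jh_j,V_j)(x_j+\lambda_jx,t_j+\lambda_j^2t).
\]
These functions satisfy \eqref{adm1} and \eqref{adm2} with $r\lambda_j^2$ and $H\lambda_j^{1/3}$ in place of $r$ and $H$. Also $\partial_t\tilde V_j=\Delta\tilde V_j+\tilde n_j$ with Neumann boundary conditions, and $\tilde n_j(0,0)=1$. On any fixed bounded subset of $\bar\Omega_j\times(-\infty,0]$ and for large $j$, \eqref{potloc} gives
\[
0\le\tilde n_j\le4,\qquad|\nabla\tilde V_j|\le C,
\]
with $C$ independent of the set. Hence $\tilde b_j$ is locally bounded in $L^\infty_tL^3_x$. Testing \eqref{adm1} with $\zeta^2\tilde n_j$, for cut-off functions $\zeta$, shows that $\nabla\tilde n_j$ is bounded in $L^2$ on bounded sets.

\emph{Step 2: passage to the limit.} Along a subsequence, $\Omega_j$ converges locally to a set $\Omega_\infty$ which is the plane or a half-plane. We extend $\tilde n_j$, $\nabla\tilde n_j$ and $\tilde n_j\tilde b_j$ by zero outside $\Omega_j$. We may assume that they converge weakly in $L^2_{\rm loc}$ to limits which, in $\Omega_\infty$, have the form $n$, $\nabla n$ and $J$.

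By the equation for $\tilde V_j$, its averages against a fixed test function are uniformly Lipschitz in time. So $\tilde V_j-\tilde V_j(0,0)$ is locally bounded. By interior $W^{2,1}_p$ estimates, a subsequence converges to some $V$, together with its gradient, locally uniformly in $\Omega_\infty\times(-\infty,0)$. As the gradients are bounded, their extensions by zero converge in $L^2_{\rm loc}$. Since $\tilde h_j\to0$, \eqref{adm2} passes to the limit and gives
\[
|J-\sigma n\nabla V|\le\omega_*\,n|\nabla V|.
\]
Thus $J=nb$ for some $b$ with $|b-\sigma\nabla V|\le\omega_*|\nabla V|$.

We now pass to the limit in the weak forms of \eqref{adm1} and of the equation for $\tilde V_j$, with test functions which need not vanish on the boundary. If $\Omega_\infty$ is a half-plane, we extend $n$ and $V$ evenly and reflect $b$ accordingly. In both cases $(n,b)$ is an ancient subsolution of mass at most $2m$, and $V_t=\Delta V+n$ in $\R^2\times(-\infty,0)$.

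The difference $\nabla V-E$ is a bounded ancient solution of the heat equation, hence a constant. The integrals of $|\nabla V|$ and $|E|$ over $B_\rho$ are $O(\rho)$, by \eqref{morrey} and its proof. So the constant is zero and $\nabla V=E$.

If $V_j\le K$, we need not subtract $\tilde V_j(0,0)$, and then $0\le V\le K$. Duhamel's formula gives $\int_0^Te^{s\Delta}n(t-s)\,ds\le V(t)\le K$ for every $T$. Hence $W\le K$.

\emph{Step 3: the limit is not zero.} The Neumann heat kernel $G_j$ of $\Omega_j$ satisfies \eqref{kernel} uniformly in $j$. Let $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. We test the rescaled form of \eqref{adm1} with $\zeta(y)G_j(0,y,-s)$ over $-\theta<s<0$, where $\theta\le1$:
\begin{align*}
1\le{}&\frac C\theta\int_{B_2\cap\Omega_j}\tilde n_j(-\theta)\\
&+\int_{-\theta}^0\!\int_{\Omega_j}\Big[(\tilde n_j\nabla G_j-G_j\nabla\tilde n_j)\cdot\nabla\zeta+\tilde n_j\tilde b_j\cdot\nabla(\zeta G_j)+r\lambda_j^2\tilde n_j\zeta G_j\Big].
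\end{align*}
On the support of $\nabla\zeta$, both $G_j$ and $\nabla G_j$ are bounded. Moreover $\|\nabla(\zeta G_j)\|_{3/2}\le C|s|^{-5/6}$. By Step 1, the double integral is at most $C\theta^{1/6}$. Hence $\int_{B_2\cap\Omega_j}\tilde n_j(-\theta)\ge\theta/C$ for all small $\theta$, uniformly in $j$. Integrating in $\theta$ and letting $j\to\infty$ shows that $n\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1.} There are $K,N>0$ such that, for every admissible $n$ and every $Q_\rho(z)\subset\bar\Omega\times[\tau,3\tau]$,
\begin{equation}\label{large}
V\ge K\ \text{ in }Q_\rho(z)\qquad\Longrightarrow\qquad\rho^2n(z)\le N .
\end{equation}
Otherwise we take counterexamples with $K=N=j$. Lemma \ref{blow} then gives a nonzero ancient subsolution of mass at most $2m$ with $|b-\sigma E|\le\omega_\infty|E|$. By \eqref{alt}, this contradicts Lemma \ref{LiouB} if $\sigma>0$, and Lemma \ref{LiouA}(ii) if $\sigma=0$.

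\emph{Step 2.} The potentials of admissible functions are uniformly bounded in $\bar\Omega\times[2\tau,3\tau]$. Indeed, let $z=(x,t)$ be a point of this set with $V(z)>K$. Let $\rho$ be the largest number in $(0,\sqrt\tau]$ such that $V\ge K$ in $Q_\rho(z)$. For $z'\in Q_{\rho/2}(z)$ we have $Q_{\rho/2}(z')\subset Q_\rho(z)$. So \eqref{large} gives $n\le N(\rho/2)^{-2}$ in $Q_{\rho/2}(z)$, and \eqref{potloc} yields
\[
V(z)\le\inf_{Q_{2\rho}(z)}V+C(N+m).
\]
If $\rho<\sqrt\tau$, the infimum is at most $K$ by the maximality of $\rho$. If $\rho=\sqrt\tau$, it is at most $Cm$, because $\int_\Omega V(t)\le3\tau m$ and $|\Omega\cap B_\rho(x)|\ge\tau/C$.

\emph{Step 3.} Suppose that $n_j(\bar x_j,3\tau)\to\infty$ for some admissible $n_j$. We apply Lemma \ref{blow} with $\rho_j=\sqrt\tau$. By Step 2 we obtain a nonzero ancient subsolution with bounded potential and $|b|\le(\sigma+\omega(0))|E|$. This contradicts Lemma \ref{LiouA}(i).
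\end{proof}

\section{Global boundedness, mass persistence and the attractor}\label{S6}

\subsection{Estimates on a time window}

We apply Proposition \ref{key} to \eqref{sys}. The parameter $\vartheta$ in the next lemma will allow us to treat small populations.

\begin{lemma}\label{window}
Let $\tau\in(0,1]$, $m,L>0$ and $\ell_0\ge0$, and let $S_0:[0,\infty)\to[0,\infty)$ be nonincreasing. Assume \eqref{alt} with $\sigma=\beta\ell_0$ and $\omega_\infty=\beta S_0(\infty)$. Suppose that for some $\vartheta>0$ the solution satisfies
\[
\int_\Omega n\le\vartheta m,\qquad\int_\Omega c\le\vartheta L,\qquad\|u\|_4\le L,\qquad|\vartheta S(x,n,c)-\ell_0I|\le S_0(c/\vartheta)
\]
throughout $[t-3\tau,t]\subset(0,\Tm)$. Then $\|n(t)\|_\infty\le C\vartheta$, where $C=C(\tau,m,L,\ell_0,S_0)$.
\end{lemma}

\begin{proof}
Shift the interval to $[0,3\tau]$, put $\tilde n=n/\vartheta$ and $\tilde c=c/\vartheta$, and let $V$ be the heat potential of $\tilde n$. By \eqref{Hg}, $\tilde n$ satisfies \eqref{adm1} with $b=u+\vartheta S\nabla\tilde c$. The pair $(\tilde n,\tilde c)$ solves the second equation of \eqref{sys}. Lemma \ref{split} and Sobolev's embedding thus give
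\[
\|\tilde c-\beta V\|_\infty+\|\nabla(\tilde c-\beta V)\|_3\le C_1\qquad\text{on }[\tau,3\tau].
\]
Hence \eqref{adm2} holds with $\sigma=\beta\ell_0$ and
\[
\omega(s)=\beta S_0\big((\beta s-C_1)_+\big),\qquad h=|u|+(\ell_0+S_0(0))|\nabla(\tilde c-\beta V)| .
\]
Proposition \ref{key} completes the proof.
\end{proof}

Higher regularity now follows from a standard bootstrap.

\begin{lemma}\label{boot}
Let $\tau\in(0,1]$ and $\gamma'\in[\gamma,1)$. Suppose that $\|n\|_\infty+\|c\|_1+\|1/c\|_\infty+\|u\|_4\le L$ on $[t-\tau,t]\subset(0,\Tm)$. Then
\[
\|n(t)\|_{C^{0,1/4}}+\|c(t)\|_{C^{1,1/4}}+\|A^{\gamma'}u(t)\|_2\le C(L,\tau,\gamma').
\]
\end{lemma}

\begin{proof}
The bounds below hold on successively shorter intervals ending at $t$. The energy inequality bounds $\int\|\nabla u\|_2^2\,ds$. Testing with $Au$ gives
\[
\frac d{ds}\|\nabla u\|_2^2\le C\|u\|_4^4\|\nabla u\|_2^2+C,
\]
so $\|\nabla u\|_2$ is bounded. Hence $n\nabla\phi+f-u\cdot\nabla u$ is bounded in $L^q$ for every $q<2$. As in \cite[Lemma 6.1]{LC}, we use $\|A^{\gamma'}e^{-sA}\cP F\|_2\le Cs^{-\gamma'-1/q+1/2}\|F\|_q$ with $q$ close to $2$. This bounds $\|A^{\gamma'}u\|_2$, and therefore $\|u\|_\infty$.

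By Lemma \ref{split} and the boundedness of $n$, $c$ is bounded in $W^{1,3}$. So $c_t-\Delta c$ is bounded in $L^3$. The estimate $\|e^{s\Delta}h\|_{C^{1,1/4}}\le Cs^{-23/24}\|h\|_3$ then bounds $c$ in $C^{1,1/4}$.

Finally, $nb$ and $g(n)$ are now bounded. By \eqref{kernel} and the semigroup property, the operator with kernel $\nabla_yG(x,y,s)$ maps $L^\infty$ to $C^{0,1/4}$ with norm at most $Cs^{-5/8}$. The bound for $n$ follows from \eqref{mild}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let the initial data lie in $X_R$. We claim that, for $T\le\Tm$ and $\delta>0$,
\begin{equation}\label{claim}
m(t)\le m<m_S\ \text{ and }\ c\ge\delta\ \text{ on }[0,T)\qquad\Longrightarrow\qquad\sup_{[0,T)}\cN\le C(R,m,\delta).
\end{equation}
Let $\tau=\tau(R)$ be as in Lemma \ref{local}, which covers $t\le5\tau$. By \eqref{mass} and Lemma \ref{fluid}, $y$ and $\|u\|_4$ are bounded on $[\tau,T)$. Put $\ell_0=\ell$ if $S\to\ell I$ uniformly and $\ell_0=0$ otherwise, and let
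\[
S_0(s)=\sup\big\{|S(x,n,c)-\ell_0I|:x\in\bar\Omega,\ n\ge0,\ c\ge\max\{s,\delta\}\big\}.
\]
Since $m<m_S$, Lemma \ref{window} applies with $\vartheta=1$ and bounds $n$ on $[4\tau,T)$. Lemma \ref{boot} then bounds $\cN$ on $[5\tau,T)$. This proves \eqref{claim}.

Suppose that $\Tm<\infty$. Then $c\ge e^{-\alpha\Tm}\min c_0$. The mass is constant and less than $m_S$ in case (a). It is at most $e^{r\Tm}\int_\Omega n_0<\infty=m_S$ in case (b). So \eqref{claim} contradicts Lemma \ref{local}, and the solution is global.

Now let $0<\underline m\le m(t)\le m<m_S$ for all $t$, which is automatic in case (a). By \eqref{mass}, $y\ge\min\{y(0),\beta\underline m/\alpha\}$. Lemma \ref{lower} for $t>t_*$ and Lemma \ref{local} for $t\le t_*$ give $\inf c>0$. Hence \eqref{claim} with $T=\infty$ yields \eqref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The solution is global by Theorem \ref{thm1}. Below, the times $T_i$ depend on the initial data only through $R$, and all other constants are independent of the data unless indicated.

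\emph{Step 1: the density is controlled by $y$.} By \eqref{Hlog}, $g(s)\le a_1-a_2s$ with $a_1,a_2>0$. By \eqref{mass}, $m$ and $y$ are bounded in terms of $R$, and $m+y\le Y$ for $t\ge T_1$. Applying Lemma \ref{fluid} first with $t_0=0$ and then with $t_0=T_1+1$, we get $\|u(t)\|_4\le C$ for $t\ge T_2\ge T_1$.

For $t\ge1$, \eqref{mass} gives
\begin{equation}\label{ym}
y(t)\ge\beta\int_{t-1}^te^{-\alpha(t-s)}m(s)\,ds\ge\beta e^{-\alpha-r}m(t),
\end{equation}
and hence $|y'|\le Cy$. Fix $t\ge T_3:=T_2+t_*+4$ and put $\vartheta=y(t)\le Y$. By \eqref{ym} and Lemma \ref{lower}, there is $\kappa'>0$ such that
\begin{equation}\label{comp}
m+y\le C\vartheta,\qquad c\ge\kappa'\vartheta\qquad\text{on }[t-3,t].
\end{equation}
Let $S_1(s)=\sup_{x,\,n,\,c\ge s}|S|$. Then $S_1(s)\le C\max\{1/s,1\}$ by \eqref{Hlog}, and $S_1(\infty)=0$. The function
\[
S_0(s)=\sup_{0<\theta\le Y}\theta\,S_1\big(\theta\max\{s,\kappa'\}\big)
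\]
is finite and nonincreasing. Treating $\theta\le s^{-1/2}$ and $\theta>s^{-1/2}$ separately, we see that $S_0(s)\le Cs^{-1/2}+YS_1(s^{1/2})$ for large $s$. So $S_0(\infty)=0$. By \eqref{comp}, Lemma \ref{window} applies with $\tau=1$ and $\ell_0=0$, and gives
\begin{equation}\label{ny}
\|n(t)\|_\infty\le C_1y(t)\le C_1Y\qquad\text{for }t\ge T_3 .
\end{equation}

\emph{Step 2: persistence.} Put $r_0=g'(0)/2$ and choose $\varepsilon>0$ such that $g(s)\ge r_0s$ on $[0,C_1\varepsilon]$. By \eqref{ny}, for $t\ge T_3$,
\[
m'\ge-C_2m\quad\text{always},\qquad m'\ge r_0m\quad\text{whenever }y\le\varepsilon .
\]
Let $m_1=\alpha\varepsilon/(2\beta)$, and choose $L>0$ with $Ye^{-\alpha L}\le\varepsilon/2$. If $m\le m_1$ on an interval $[s,t]\subset[T_3,\infty)$, then $y\le\varepsilon$ on $[s+L,t]$ by \eqref{mass}. Consequently,
\begin{equation}\label{regrow}
m(t)\ge e^{-C_2L}e^{r_0(t-s-L)_+}m(s).
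\end{equation}
By \eqref{claim}, $n\le C(R)$ on $[0,T_3]$, and so $m\ge1/C(R)$ there. By \eqref{regrow}, $m\ge m_1$ at some time in an interval $[T_3,T_4]$. From that time on, \eqref{regrow} gives $m\ge e^{-C_2L}m_1$.

The mass thus stays between two positive constants, and \eqref{bounded} follows from Theorem \ref{thm1}. For $t\ge T_4$, \eqref{ym} and \eqref{comp} give a positive lower bound for $c$ which is independent of the data. Together with \eqref{ny} and Lemma \ref{boot}, this proves \eqref{absorb} for $t\ge T_4+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The solution operators $\Phi_t:X\to X$ form a semigroup. Each $\Phi_t$ is continuous, by Lemma \ref{local} and \eqref{claim}. Let $\mathcal K\subset X$ be the set defined by the inequalities \eqref{absorb}. It is compact in $C^0(\bar\Omega)\times W^{1,\infty}(\Omega)\times D(A^\gamma)$ and is contained in some $X_R$. By Theorem \ref{thm2}, it absorbs every $X_R$.

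For a semigroup of continuous maps with a compact absorbing set, the $\omega$-limit set of that set is nonempty, compact and invariant, and it attracts every set which is absorbed \cite[Chapter I, Theorem 1.1]{Temam}. Hence
\[
\mathcal A=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}\Phi_t\mathcal K}
\]
has the required properties.
\end{proof}

\end{document}
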